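# Infinite Modular Groups and Lepton Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lepton mixing from residual symmetries which generate the modular group or a Hecke group $H_q$. All irreducible unitary triplets are admitted, whether their image is finite or not. The Dirac CP phase is always trivial. If one residual group is finite, we find all mixing matrices without zeros in closed form and characterize them by one exact sum rule. This rule is incompatible with the data for the modular group, but not for any $q\geq4$. A triplet of $H_6$ gives $(\sin^2\theta_{12},\sin^2\theta_{13},\sin^2\theta_{23})=(0.296,\,0.0219,\,0.486)$ and $\delta_{CP}=\pi$ for Dirac neutrinos. The same method, with residual groups $Z_5$ and $Z_4$, gives $(0.3085,\,0.0228,\,0.560)$ and $\delta_{CP}=\pi$ for Majorana neutrinos with $m_1=0$. Both patterns have no free parameter and agree with the solar angle measured by JUNO.

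## 1 Introduction

Lepton mixing can be fixed by a flavour group $G_l$ which is broken to different subgroups, $G_e$ and $G_\nu$, in the charged lepton and neutrino sectors [1]. De Adelhart Toorop, Feruglio and Hagedorn [2] applied this idea to the finite modular groups $\Gamma_N$. They found 19 relevant triplets, listed all patterns for $G_\nu=Z_2\times Z_2$, and gave examples for Dirac neutrinos. They set infinite groups aside, expecting them to have no predictive power.

Finite groups have since been explored thoroughly. For three massive Majorana neutrinos, Fonseca and Grimus [3] showed that they yield 17 sporadic patterns and one series. Only the series was viable, and it has a trimaximal column. For Dirac neutrinos, the scan of Yao and Ding [4] up to order 2000 again left only trimaximal patterns. Searches with one massless Majorana neutrino [5, 6] found no viable pattern which is completely fixed.

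A trimaximal second column implies $\sin^2\theta_{12}=1/(3\cos^2\theta_{13})\approx0.341$. JUNO now measures [7]
$$\sin^2\theta_{12}=0.3036\pm0.0064 , \tag{1}$$
almost six standard deviations lower. This is a good reason to reconsider the assumption of finiteness.

The closest earlier work is that of Hernandez and Smirnov [8] and of Esmaili and Smirnov [9]. They derive two real conditions on $U_{PMNS}$ from the trace of the product of two residual generators, and apply them to finite groups. They fix all four mixing parameters by adding a third generator. For two cyclic residual groups of order larger than two, no viable case is found in [9].

We use the fact that two generators already fix all four parameters if their product has a degenerate eigenvalue. In every triplet of the modular group this is automatically true for the standard generators. The underlying rigidity is known from the work of Levelt and of Beukers and Heckman on hypergeometric monodromy [10]. Our contribution is its application to mixing: a classification which does not assume finiteness, the sum rules, the exclusion of the modular group, and the viable patterns. To our knowledge these results are new.

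Section 2 describes the groups and their triplets. Section 3 contains the results for the modular and Hecke groups. We treat Majorana neutrinos in section 4, comment on quarks in section 5 and conclude in section 6. Three appendices complete the proofs.

## 2 Hecke groups and their representations

### 2.1 Hecke groups

For $q\geq3$, the Hecke group $H_q$ is generated by the transformations $S:z\to-1/z$ and $T:z\to z+2\cos(\pi/q)$. With $V=ST$, its defining relations are
$$S^2=E,\qquad V^q=E, \tag{2}$$
so that $H_q$ is the free product $Z_2*Z_q$. The element $V$ fixes a point of the upper half plane and $T$ fixes the cusp $i\infty$.

The group $H_3$ is the modular group $\Gamma$, of which all $\Gamma_N$ are quotients. The groups $H_4$ and $H_6$ are conjugate to the Fricke extensions of $\Gamma_0(2)$ and $\Gamma_0(3)$. Fricke symmetries have been used for fermion masses in [11].

In an irreducible unitary triplet, $\rho(S)$ is not a multiple of the identity, since otherwise the image would be abelian. Hence
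$$\rho(S)=\pm(1-2vv^\dagger),\qquad v^\dagger v=1 . \tag{3}$$

### 2.2 Rigid triplets

More generally, consider unitary $3\times3$ matrices $A$ and $B$ without a common eigenvector, such that
$$A=RB,\qquad R=1+(e^{2i\chi}-1)vv^\dagger,\qquad v^\dagger v=1,\quad e^{2i\chi}\neq1 . \tag{4}$$
We call $R$ a reflection and the pair $(A,B)$ *rigid*. In a triplet of $H_q$, the pair $A=\pm\rho(T)$, $B=\rho(V)$ is rigid with $\chi=\pi/2$. The facts in this subsection are standard [10, 12], and we derive them in the form needed later.

Choose $B={\rm diag}(b_j)$ and write $A=U\,{\rm diag}(a_k)\,U^\dagger$, where
$$b_j=e^{2i\beta_j},\qquad a_k=e^{2i\alpha_k}.$$
The angles are defined modulo $\pi$. Taking determinants in eq. (4) gives
$$\chi=\sum_k\alpha_k-\sum_j\beta_j \pmod\pi . \tag{5}$$

An eigenvector of $A$ or $B$ which is orthogonal to $v$ would be an eigenvector of both. Therefore both spectra are non-degenerate, all $v_j\neq0$, and $v^\dagger u_k\neq0$ for each column $u_k$ of $U$. Applying $A-B=(1-e^{-2i\chi})vv^\dagger A$ to $u_k$ we obtain
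$$(a_k-b_j)U_{jk}=(1-e^{-2i\chi})\,v_j\,a_k\,v^\dagger u_k\neq0 .$$
After a rephasing of rows and columns this reads
$$U_{jk}=\frac{x_jy_k}{\sin(\alpha_k-\beta_j)},\qquad x_j,y_k>0 . \tag{6}$$
Thus $U$ is real and has no zero entry.

The quantity $|U_{jk}|^2=U_{jk}(U^{-1})_{kj}$ does not change when rows and columns are rescaled. We can therefore evaluate it on the matrix $1/(a_k-b_j)$. Cauchy's determinant formula gives
$$|U_{jk}|^2=\prod_{l\neq k}\frac{\sin(\beta_j-\alpha_l)}{\sin(\alpha_k-\alpha_l)}\ \prod_{i\neq j}\frac{\sin(\alpha_k-\beta_i)}{\sin(\beta_j-\beta_i)} . \tag{7}$$

It remains to determine which spectra occur. Since $A-B$ has rank one,
$$\frac{\det(w-A)}{\det(w-B)}=1-(e^{2i\chi}-1)\sum_j\frac{|v_j|^2b_j}{w-b_j}. \tag{8}$$
The zeros $w=e^{2i\alpha}$ obey $\sum_j|v_j|^2\cot(\alpha-\beta_j)=\cot\chi$. The left-hand side decreases from $+\infty$ to $-\infty$ between consecutive poles. Hence the two spectra *interlace*, i.e. they alternate on the unit circle. The residues of eq. (8) give
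$$|v_j|^2=\frac{\prod_k\sin(\alpha_k-\beta_j)}{\sin\chi\,\prod_{i\neq j}\sin(\beta_i-\beta_j)},\qquad \chi=\sum_k\alpha_k-\sum_j\beta_j . \tag{9}$$

Conversely, take any two interlacing spectra, ordered as $\beta_1<\alpha_1<\beta_2<\alpha_2<\beta_3<\alpha_3<\beta_1+\pi$. Then $0<\chi<\pi$ and the three numbers in eq. (9) are positive. Their sum is one, as follows from the partial fraction expansion (8) at $w=0$. They define a rigid pair with the given spectra, which is unique up to a change of basis.

The triplets of $H_q$ are thus labelled by the sign in eq. (3), three distinct $q$-th roots of unity $b_j$, and interlacing $a_k$ with $\chi=\pi/2$. They form two-parameter families. The parameters specify the representation and are not couplings. If $\rho(T)^N$ is required to be a multiple of the identity, only finitely many triplets remain for each $N$.

## 3 Results for lepton mixing

We make the following assumptions:

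a) The lepton doublets form an irreducible unitary triplet $\rho$ of $G_l$. It need not be faithful or have finite image.

b) The matrices $m_l^\dagger m_l$ and $m_\nu^\dagger m_\nu$ commute with $\rho(G_e)$ and $\rho(G_\nu)$, respectively.

c) The groups $G_e$ and $G_\nu$ are abelian, and each of them distinguishes the three generations.

d) Together, $G_e$ and $G_\nu$ generate $G_l$.

These follow the conditions of [2], without finiteness and without the Klein group. The viable patterns of this section require Dirac neutrinos, while the exclusions also hold for Majorana neutrinos.

Abelian subgroups of $H_q$ are cyclic [13], and we call the generators $g_e$ and $g_\nu$. In the basis in which $\rho(g_e)$ is diagonal, $U=U_{PMNS}$ diagonalizes $\rho(g_\nu)$. It is determined up to phases and permutations of rows and columns.

We compare with eq. (1) and with the NuFIT 6.1 results for normal ordering [14], as quoted in [15]:
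$$\sin^2\theta_{13}=0.02248^{+0.00055}_{-0.00059},\qquad \sin^2\theta_{23}=0.470^{+0.017}_{-0.014}.$$
The $3\sigma$ range of $\sin^2\theta_{23}$ is $0.435$–$0.584$, and the $1\sigma$ range of $\delta_{CP}$ is $176^\circ$–$238^\circ$. For exclusions we use the region
$$0.28\leq\sin^2\theta_{12}\leq0.33,\quad 0.020\leq\sin^2\theta_{13}\leq0.025,\quad 0.40\leq\sin^2\theta_{23}\leq0.60, \tag{10}$$
with $\delta_{CP}$ arbitrary. It contains the $3\sigma$ ranges of the angles for both mass orderings. All numbers below are direct evaluations of closed formulae, and no fit is performed.

### 3.1 Classification and sum rule

Two results hold for every $q$ and every triplet.

**Result I.** *For $G_l=H_q$, conditions a)–d) imply that the Jarlskog invariant $J_{CP}$ vanishes.*

This covers all pairs of residual groups, of finite or infinite order. The proof is in appendix A.

**Result II.** *Let $G_l=H_q$, let a)–d) hold and let $G_e$ be finite. Then either $U$ has a zero entry, or it is given by eqs. (6) and (7) with $\chi=\pi/2$ and the $\beta_j$ distinct multiples of $\pi/q$. Every such matrix occurs for $G_e=\langle V\rangle$ and $G_\nu=\langle T\rangle$ in some triplet. If instead $G_\nu$ is finite, the same holds for $U^\dagger$.*

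To see this, recall that a finite subgroup of $H_q$ is conjugate to a subgroup of $\langle S\rangle$ or $\langle V\rangle$ [13]. The first option violates c) by eq. (3), so we take $G_e\subseteq\langle V\rangle$. Appendix A shows that d) then forces $g_\nu=V^iSV^j$. Conjugation with a power of $V$ brings this to the form $g_\nu=SV^n$. There are three cases.

- If $\rho(V^n)$ is non-degenerate, it has the same eigenvectors as $\rho(V)$. Then $\pm\rho(g_\nu)$ and $\rho(V^n)$ form a rigid pair with $\chi=\pi/2$.
- If $\rho(V^n)$ has a two-dimensional eigenspace, this contains a vector orthogonal to $v$. That vector is a column of $U$ with a zero entry.
- If $\rho(V^n)$ is a multiple of the identity, $\rho(g_\nu)$ is degenerate and c) fails.

The existence statement follows from section 2.2, with $\rho(S)=R$ and $\rho(V)=B$.

We now eliminate the eigenvalues $a_k$. For a real orthogonal $U$ without zeros, and $\{k,l,m\}=\{1,2,3\}$, define
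$$\sigma_{jk}=U_{jl}U_{jm},\qquad z_k=\frac{\sigma_{\mu k}-\sigma_{\tau k}}{\sigma_{ek}} .$$
With $s=\sin\theta_{13}\cos\delta_{CP}=\pm\sin\theta_{13}$ and $C=\cos2\theta_{23}$, the standard parametrization gives
$$z_1=C+\frac{\cot\theta_{12}\sin2\theta_{23}}{s},\qquad z_2=C-\frac{\tan\theta_{12}\sin2\theta_{23}}{s}, \tag{11}$$
$$z_3=-z,\qquad z\equiv\frac{(1+s^2)\,C+2s\cot2\theta_{12}\sin2\theta_{23}}{1-s^2}. \tag{12}$$

A common shift of all $\alpha_k$ and $\beta_j$ has no effect, so we set $\beta_e=0$. The vector $n=(\sin(\beta_\mu-\beta_\tau),\,\sin\beta_\tau,\,-\sin\beta_\mu)$ satisfies $\sum_jn_j\sin(\alpha-\beta_j)=0$ for all $\alpha$. By eq. (6), $n_jx_j$ is then a left null vector of the matrix with entries $1/U_{jk}$.

The row products $r_j=U_{j1}U_{j2}U_{j3}$ form another left null vector, because $r_j/U_{jk}=\sigma_{jk}$ and the columns of $U$ are orthogonal. The matrix $1/U_{jk}$ cannot have rank one, since $U$ would then have rank one too. The two null vectors are therefore proportional, and for each $k$
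$$\sigma_{jk}\propto n_j\sin(\alpha_k-\beta_j). \tag{13}$$
Inserting this in the definition of $z_k$ yields
$$\cot\alpha_k=\frac{1+z_k}{2}\cot\beta_\mu+\frac{1-z_k}{2}\cot\beta_\tau . \tag{14}$$

The argument can be reversed. Given any real orthogonal $U$ without zeros and distinct $\beta_j$, define $\alpha_k$ by eq. (14). Both sides of eq. (13) are vectors with vanishing sum and the same $z_k$, so eq. (13) holds. Hence $(a_k-b_j)U_{jk}$ has rank one, and $AB^{-1}$ is a reflection. The $a_k$ are distinct, since no two columns of $U$ are proportional. As $U$ has no zeros, $A$ and $B$ then have no common eigenvector.

By eq. (5), *a real $U$ without zeros arises from given $\beta_j$ and $\chi$ if and only if*
$$\sum_{k=1}^3{\rm arccot}\left[\frac{1+z_k}{2}\cot\beta_\mu+\frac{1-z_k}{2}\cot\beta_\tau\right]=\chi+\beta_\mu+\beta_\tau\pmod\pi . \tag{15}$$
This is the general sum rule. Eqs. (11) and (14) also fix the phase:
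$$\cos\delta_{CP}={\rm sign}\left[(\cot\alpha_1-\cot\alpha_2)(\cot\beta_\mu-\cot\beta_\tau)\right]. \tag{16}$$

For $\chi=\pi/2$ and $\beta_\mu=-\beta_\tau=\beta$ the sum rule simplifies. Eq. (14) becomes $\cot\alpha_k=z_k\cot\beta$, and $\cos(\alpha_1+\alpha_2+\alpha_3)=0$ becomes
$$z_1z_2z_3=\kappa\,(z_1+z_2+z_3),\qquad\kappa=\tan^2\beta .$$
With $t=\tan\theta_{13}$, eqs. (11) and (12) give $t^2(z_1+z_2)=z-C$ and $t^2z_1z_2=Cz-1-t^2$. We arrive at
$$C\,(\kappa-z^2)=z\left[\kappa-1-(\kappa+1)\,t^2\right]. \tag{17}$$
To first order in $\theta_{13}$, the solution near maximal atmospheric mixing is
$$\cos2\theta_{23}\approx2(\kappa-1)\cot2\theta_{12}\sin\theta_{13}\cos\delta_{CP}.$$

### 3.2 Mixing patterns from the modular group

**Result III.** *Let $G_l=\Gamma$ and let a)–d) hold. If one residual group is finite, or if both fix a cusp, the mixing angles lie outside the region (10) for every triplet.*

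This includes all cases in which both residual groups fix a point of the upper half plane or a cusp. There are three possibilities, and the inequalities which exclude them are in appendix B.

#### $G_e=Z_3$

For $q=3$, Result II leaves only $\beta_\mu=-\beta_\tau=\pm60^\circ$. Thus $\kappa=3$, and every pattern without zeros obeys
$$C\,(3-z^2)=2z\,(1-2t^2). \tag{18}$$

The known finite cases provide a check. For $(\alpha_k)=(-x,\,2x,\,90^\circ-x)$, eq. (7) gives a trimaximal second column and $\sin^2\theta_{13}=\frac23\sin^2x$. The values $x=\pi/12,\ \pi/24,\ \pi/16,\ \pi/48$ are the patterns M1–M8 of [2]. For $(\alpha_k)=(-18^\circ,18^\circ,90^\circ)$ we recover their $A_5$ value $\sin^2\theta_{13}=\frac13\tan^218^\circ\approx0.0352$.

In a general triplet $\theta_{12}$ can be lowered to the value in eq. (1). However, eq. (18) then pushes $\theta_{23}$ too far from $45^\circ$.

#### $G_\nu=Z_3$

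Reflecting the real mixing matrix in its anti-diagonal exchanges $\theta_{12}$ and $\theta_{23}$ at fixed $s$. Hence eq. (18) holds with these two angles exchanged. It then requires $\theta_{12}$ to be too close to $45^\circ$.

#### $G_e$ and $G_\nu$ both fixing a cusp

We can take $G_e\subseteq\langle T\rangle$ and $G_\nu\subseteq g\langle T\rangle g^{-1}$. Let $c$ be the lower left entry of the integer matrix $g$. Both groups are upper triangular modulo $c$, so d) requires $|c|=1$. This means $g=T^mST^n$.

Consequently $U$ equals $\rho(S)$ in the eigenbasis of $\rho(T)$, up to phases. The matrix of absolute values $||U||$ is then symmetric for some ordering of rows and columns, which the data do not allow.

### 3.3 Mixing patterns from $H_q$ with $q\geq4$

**Result IV.** *For every $q\geq4$, every $\theta_{12}$ and $\theta_{13}$ in the region (10), and either sign of $\cos\delta_{CP}$, some triplet of $H_q$ reproduces these values with $0.40<\sin^2\theta_{23}<0.60$.*

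#### $G_e=\langle V\rangle$, $G_\nu=\langle T\rangle$, with $\beta_\mu=-\beta_\tau=\pi/q$

Here $0<\kappa\leq1$. Let $F$ be the left-hand side of eq. (17) minus its right-hand side. It is linear in $\kappa$, with
$$F|_{\kappa=0}=z\,(1+t^2-Cz),\qquad F|_{\kappa=1}=C\,(1-z^2)+2t^2z .$$
At $C=0.2$ we have $0<z<0.37$ for either sign of $s$ (appendix B), so $F>0$. Since $F$ is odd under $(C,s)\to(-C,-s)$, it is negative at $C=-0.2$. It therefore vanishes in between, and the converse part of eq. (15) proves Result IV.

Table 1 lists the solutions for the measured $\theta_{12}$ and $\theta_{13}$.

| $q$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $\sin^2\theta_{23}$ for $\delta_{CP}=\pi$ | 0.646 | 0.497 | 0.469 | 0.457 |
| $\sin^2\theta_{23}$ for $\delta_{CP}=0$ | 0.354 | 0.503 | 0.531 | 0.543 |

*Table 1: Solution of eq. (17) closest to maximal mixing, for $\beta=\pi/q$, $\sin^2\theta_{12}=0.3036$ and $\sin^2\theta_{13}=0.0225$.*

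#### $H_6$ with $\rho(T)^{12}\propto1$

A pattern without any continuous parameter follows from
$$(\beta_e,\beta_\mu,\beta_\tau)=(0,\,30^\circ,\,-60^\circ),\qquad(\alpha_1,\alpha_2,\alpha_3)=(-5^\circ,\,10^\circ,\,55^\circ). \tag{19}$$
These spectra interlace and give $\chi=90^\circ$, so they define a triplet of $H_6$. Explicitly,
$$\rho(V)={\rm diag}(1,\,e^{i\pi/3},\,e^{-2\pi i/3}),\qquad\rho(S)=1-2vv^T,$$
with $v_j^2\approx(0.0286,\,0.1658,\,0.8056)$ from eq. (9). One has $\rho(T)^{12}=e^{-2\pi i/3}$. Up to overall phases the residual groups thus act as $Z_6$ and $Z_{12}$.

Eq. (7) yields
$$\sin^2\theta_{13}=\frac{4\sqrt2}{3}\sin5^\circ\sin10^\circ\sin50^\circ,$$
$$\tan^2\theta_{12}=\sqrt{\frac32}\;\frac{\sin20^\circ}{\cos5^\circ},\qquad\tan^2\theta_{23}=\sqrt3\,\tan20^\circ\tan35^\circ\tan65^\circ ,$$
and
$$||U_{PMNS}||\approx\begin{pmatrix}0.830&0.538&0.148\\0.303&0.657&0.690\\0.468&0.527&0.709\end{pmatrix}. \tag{20}$$
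Together with eq. (16), the mixing parameters are
$$\sin^2\theta_{12}\approx0.2960,\quad\sin^2\theta_{13}\approx0.02186,\quad\sin^2\theta_{23}\approx0.486,\quad\delta_{CP}=\pi .$$
Each angle is within $1.2\sigma$ of its measured value, and the phase lies in its $1\sigma$ range. The opposite ordering of the last two rows gives $\sin^2\theta_{23}\approx0.514$ and $\delta_{CP}=0$. The image of this triplet is infinite, as shown in appendix C.

## 4 A selected result for Majorana neutrinos

The groups $H_q$ contain no Klein group. A cyclic group can nevertheless fix all three Majorana states if one of them is massless [5]. Take $G_\nu=Z_4$, with $\rho(g_\nu)$ having the eigenvalues $(\lambda_1,\lambda_2,\lambda_3)=(-i,1,-1)$.

In the eigenbasis of $\rho(g_\nu)$, the condition $\rho(g_\nu)^Tm_\nu\rho(g_\nu)=m_\nu$ allows the entry $(k,l)$ only if $\lambda_k\lambda_l=1$. Hence $m_\nu={\rm diag}(0,m_2,m_3)$.

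#### $G_\nu=Z_4$, $G_e=Z_5$

We choose $\rho(g_e)={\rm diag}(1,\,e^{6\pi i/5},\,e^{8\pi i/5})$ and $G_l=Z_5*Z_4$. Like $H_q$, this is a triangle group with one cusp. We consider triplets in which the cusp generator $g_\nu g_e^{-1}$ has a degenerate eigenvalue $e^{-2iy}$. Section 2.2 then applies to $B=\rho(g_e)$ and $A=e^{2iy}\rho(g_\nu)$, with
$$(\beta_j)=(0,\,108^\circ,\,144^\circ),\qquad(\alpha_k)=(y-45^\circ,\ y,\ y+90^\circ),\qquad\chi=3y-27^\circ \pmod{180^\circ}.$$

The spectra interlace for $18^\circ<y<45^\circ$. In this interval eq. (7) gives, with $\phi=(1+\sqrt5)/2$,
$$\sin^2\theta_{13}=4\sqrt{\frac25}\;\sin y\,\sin(45^\circ-y)\sin(y-18^\circ)\sin(54^\circ-y),$$
$$\tan^2\theta_{12}=\frac{\sin(45^\circ-y)\sin(y+72^\circ)\sin(y+36^\circ)}{\sqrt2\,\sin y\,\sin(y+27^\circ)\sin(y-9^\circ)}, \tag{21}$$
$$\tan^2\theta_{23}=\frac{\sin(y+27^\circ)\sin(y+72^\circ)\sin(54^\circ-y)}{\phi\,\sin(y-9^\circ)\sin(y+36^\circ)\sin(y-18^\circ)} .$$

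The parameter $y$ becomes discrete if we impose the relations
$$g_e^5=E,\qquad g_\nu^4=E,\qquad(g_\nu g_e^{-1})^9\ \text{central}. \tag{22}$$
The last one requires $\chi$ to be a multiple of $20^\circ$. For $\chi=80^\circ$, i.e. $y=107^\circ/3$, we find
$$||U_{PMNS}||\approx\begin{pmatrix}0.822&0.549&0.151\\0.274&0.614&0.740\\0.499&0.567&0.656\end{pmatrix} \tag{23}$$
and
$$\sin^2\theta_{12}\approx0.3085,\quad\sin^2\theta_{13}\approx0.02284,\quad\sin^2\theta_{23}\approx0.560,\quad\delta_{CP}=\pi .$$

The solar and reactor angles are within $1\sigma$ of the data, and $\theta_{23}$ is within its $3\sigma$ range. The other ordering of the last two rows gives $\sin^2\theta_{23}\approx0.440$ and $\delta_{CP}=0$. The first column belongs to the massless state, so the mass ordering is normal with $m_1=0$. The remaining Majorana phase is free. The same pattern is available for Dirac neutrinos, and its image is again infinite.

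## 5 Comments on quark mixing

Result I and eq. (6) apply equally to the residual groups of the up and down quarks. Since the Jarlskog invariant of the CKM matrix is non-zero, neither a rigid pair nor a generating pair of $H_q$ can reproduce that matrix exactly. For quarks, such a construction can only be a leading order approximation.

## 6 Conclusions

Infinite groups remain predictive when the residual groups are required to generate them. For the modular and Hecke groups we have shown that $J_{CP}=0$ in every triplet. If one residual group is finite, all patterns without zeros are given by eq. (7), or equivalently by the sum rule (15). The modular group is then excluded, even for triplets with infinite image, whereas every $H_q$ with $q\geq4$ is viable. The patterns (20) and (23) are completely fixed and compatible with JUNO, in contrast to the trimaximal patterns left by the published analyses of finite groups.

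Our classification concerns subgroups which generate $H_q$ itself. It does not cover Klein groups that exist only in a quotient, and hence not three massive Majorana neutrinos. Result III leaves open pairs of infinite residual groups in which one generator is hyperbolic. We have not constructed a dynamical model of the symmetry breaking.

The patterns (20) and (23) were selected among rigid triplets of small order because they match the data. We do not claim that they are minimal, and their agreement is not by itself evidence for these groups. Both would be ruled out by the observation of leptonic Dirac CP violation, and precise values of $\theta_{12}$ and $\theta_{23}$ can distinguish them.

## Appendix A: Generating pairs of $H_q$

### Proof of Result I

We use two classical theorems [13].

- *Grushko–Neumann.* If a finitely generated free group $F$ maps onto $G_1*G_2$, then $F=F'*F''$, where $F'$ maps onto $G_1$ and $F''$ onto $G_2$.
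- *Nielsen.* In the free group of rank two, the commutators of any two bases are conjugate, up to inversion.

Map a basis of the free group of rank two to $(g_e,g_\nu)$. By d) this map is onto $H_q$. By the first theorem, another basis is mapped to $(S,V^n)$ for some $n$. By the second, $g_eg_\nu g_e^{-1}g_\nu^{-1}$ is conjugate to $(SV^nSV^{-n})^{\pm1}$.

With $w=\rho(V^n)v$, eq. (3) gives
$${\rm Tr}\,\rho(SV^nSV^{-n})={\rm Tr}\,(1-2vv^\dagger)(1-2ww^\dagger)=4|v^\dagger w|^2-1 ,$$
which is real. The reality of such a trace was noted in [8]. Commutators are used in a related way in complex hyperbolic geometry [16].

Now let $B=\rho(g_e)={\rm diag}(b_j)$ and $A=\rho(g_\nu)=U\,{\rm diag}(a_k)\,U^\dagger$, without assuming rigidity. Define
$$\Delta(a)={\rm Im}\,(a_1a_2^*+a_2a_3^*+a_3a_1^*),$$
and $\Delta(b)$ likewise. We have ${\rm Tr}\,BAB^{-1}A^{-1}=\sum_{j,i}b_jb_i^*|A_{ji}|^2$. By unitarity, the three differences $D=|A_{j,j+1}|^2-|A_{j+1,j}|^2$, with cyclic indices, are equal. The imaginary part of the trace is therefore $D\,\Delta(b)$. Furthermore,
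$$D=\sum_{k,m}a_ka_m^*\;2i\,{\rm Im}\,(U_{1k}U_{2k}^*U_{1m}^*U_{2m})=-4J_{CP}\,\Delta(a).$$

Thus $J_{CP}\,\Delta(a)\,\Delta(b)=0$. Up to a sign, $\Delta(a)$ is twice the area of the triangle with vertices $a_k$. By c), neither $\Delta(a)$ nor $\Delta(b)$ vanishes, and so $J_{CP}=0$.

### Elements which generate $H_q$ together with $V$

We first show that if a reduced word begins and ends in the same free factor, so do all its non-trivial powers. This is clear for a single letter. Otherwise write the word as $x\,w'x'$, with $x$ and $x'$ in the same factor.

- If $x'x\neq E$, no cancellation occurs in its powers.
- If $x'x=E$, its $n$-th power is $x\,w'^{\,n}x^{-1}$, and the claim follows by induction on the length.

Now suppose that $V$ and $g$ generate $H_q$. Write $g=V^iwV^j$, where the reduced word $w$ begins and ends with $S$. If $w\neq S$, then $w=Sw'S$, and every non-trivial power of $w$ begins and ends with $S$ and has length at least three.

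Alternating products of non-trivial powers of $w$ and $V$ are then reduced words, and none of them equals $S$. This contradicts the assumption. Hence $g=V^iSV^j$.

## Appendix B: Comparison of the modular group with the data

In the region (10) we have
$$0.1414<|s|<0.1582,\qquad 0.3615<\cot2\theta_{12}<0.490,\qquad |C|\leq0.2,\qquad\sin2\theta_{23}>0.9797 .$$
Eq. (12) then gives $|z|<0.37$, and $z>0$ at $C=0.2$. The triangle inequality in the standard parametrization gives, for $j=\mu,\tau$,
$$|U_{e1}|>0.80,\qquad|U_{j1}|>0.22,\qquad0.44<|U_{j2}|<0.73,\qquad|U_{j3}|<0.78 . \tag{24}$$
In particular, no entry of $U$ vanishes.

**$G_e=Z_3$.** By eq. (18), $C$ and $z$ have the same sign. They cannot both vanish, because of eq. (12). Using $(C,s)\to(-C,-s)$, we take them positive. Put $u=s^2$. Substituting $z=C(3-z^2)/(2-4t^2)$ on the left-hand side of eq. (12) gives
$$2s\cot2\theta_{12}\sin2\theta_{23}=C\left[\frac{(3-z^2)(1-u)^2}{2(1-3u)}-1-u\right].$$

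Since $(1-u)^2\geq1-3u$, the bracket is positive and at most
$$\frac12+\frac{u+9u^2}{2(1-3u)}-\frac{z^2}{2}<0.517-\frac{z^2}{2}.$$
Therefore $s>0$, and the left-hand side exceeds $0.1$. This first gives $C>0.193$, and then $z\geq C(3-z^2)/2>0.275$. The bracket is thus smaller than $0.48$, so that $C>0.208$. This contradicts $|C|\leq0.2$.

**$G_\nu=Z_3$.** Now $C$ is replaced by $C'=\cos2\theta_{12}$, with $0.34\leq C'\leq0.44$. Since $|\cot2\theta_{23}|<0.205$, the corresponding $z'$ satisfies
$$0<z'<1.052\,C'+0.067<0.53 .$$
Eq. (18) implies $2.71\,C'<2z'<2.104\,C'+0.134$. Hence $C'<0.23$, again a contradiction.

**Two cusps.** Suppose that $||U||$ is symmetric after permuting rows and columns. If $|U_{e1}|$ is off the diagonal, an equal entry occurs in a different row and a different column. This is impossible by eq. (24).

So $|U_{e1}|$ is on the diagonal, and the electron row and the first column contain the same three numbers. Then $|U_{\mu1}|$ or $|U_{\tau1}|$ equals $\sin\theta_{13}<0.16$, which also contradicts eq. (24).

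## Appendix C: The two images are infinite

We use the Galois argument of Beukers and Heckman [10]. Suppose that a rigid pair generates a finite group. By Brauer's theorem, this group can be written over a cyclotomic field.

Any Galois conjugate is again finite and irreducible, hence unitary in a suitable basis. It is also rigid, so its spectra must interlace. It follows that the $n$-th powers of the two spectra interlace whenever $n$ is coprime to the orders of the eigenvalues.

For eq. (19), the phases in units of $2\pi/36$ are $(0,6,24)$ for $B$ and $(35,2,11)$ for $A$. Multiplication by $n=11$ gives $(0,30,12)$ and $(25,22,13)$. No phase of the second set lies between $0$ and $12$, so interlacing fails.

For eq. (23), $A$ differs from $\rho(g_\nu)$ by a root of unity, which does not affect finiteness. The phases in units of $2\pi/540$ are $(0,324,432)$ for $B$ and $(512,107,377)$ for $A$. Multiplication by $n=7$ gives $(0,108,324)$ and $(344,209,479)$. No phase of the second set lies between $0$ and $108$. Both images are therefore infinite.

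## References

[1] C. S. Lam, Phys. Lett. B 656 (2007) 193, arXiv:0708.3665.

[2] R. de Adelhart Toorop, F. Feruglio and C. Hagedorn, *Finite Modular Groups and Lepton Mixing*, arXiv:1112.1340.

[3] R. M. Fonseca and W. Grimus, arXiv:1405.3678.

[4] C.-Y. Yao and G.-J. Ding, arXiv:1505.03798.

[5] A. S. Joshipura and K. M. Patel, arXiv:1306.1890 and arXiv:1401.6397.

[6] S. F. King and P. O. Ludl, arXiv:1605.01683.

[7] JUNO Collaboration, arXiv:2609.37895.

[8] D. Hernandez and A. Yu. Smirnov, Phys. Rev. D 86 (2012) 053014, arXiv:1204.0445; Phys. Rev. D 87 (2013) 053005, arXiv:1212.2149.

[9] A. Esmaili and A. Yu. Smirnov, arXiv:1510.00344.

[10] A. H. M. Levelt, *Hypergeometric functions*, thesis, Amsterdam (1961); F. Beukers and G. Heckman, Invent. Math. 95 (1989) 325.

[11] T. Kai, J. Kaidi, K. Kina and H. Otsuka, arXiv:2610.29754.

[12] For Cauchy matrices and rank one perturbations see A. G. Lynch, arXiv:1410.2159. For triplets of the modular group see I. Tuba and H. Wenzl, Pacific J. Math. 197 (2001) 491.

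[13] W. Magnus, A. Karrass and D. Solitar, *Combinatorial Group Theory*, Interscience (1966), chapters 3 and 4.

[14] I. Esteban et al., JHEP 12 (2024) 216, arXiv:2410.05380, and the update NuFIT 6.1.

[15] S. K. Kang and R. Kumar, arXiv:2611.41339.

[16] J. Paupert and P. Will, Groups Geom. Dyn. 11 (2017) 311.
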